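\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{BPS and non-BPS domain walls in a three-field model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-field model of Bazeia, Losano and Wotzasek for all values
of its parameters $r$ and $s$ that give six vacua. We classify its BPS walls,
also for any number of fields, and obtain all of them in elementary form at
$r=1/4$. We then treat the two sectors in which the Bogomol'nyi bound
vanishes. In the first, the least tension is exactly
$\min\{4/(3\sqrt r),\,2|s|(1-s^2/3)\}$, so that a wall gives way to a pair of
BPS walls while it is still linearly stable. In the second, a wall of least
energy appears above a unique threshold in $r$, which equals $1/(1-|s|)$ for
$|s|\ge1/2$.
\end{abstract}

\maketitle

The subject of this work is the domain walls of least energy in a model of
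three real scalar fields governed by a cubic superpotential. The model has six
vacua, and hence fifteen topological sectors. We determine the least tension,
and every wall that attains it, in fourteen sectors for all couplings. In the
remaining sector we show that there is a sharp threshold for binding.

Walls of the Bogomol'nyi-Prasad-Sommerfield (BPS) type \cite{bps} are well
understood in the two-field model of Ref.~\cite{bsr}. They come in continuous
families \cite{shif}, whose orbits are all known \cite{sv,agm,dutra}; a recent
systematic study of quartic two-field models is Ref.~\cite{aggm}. That model
also has a straight non-BPS wall. Shifman \cite{shif} found that it becomes
unstable at the same coupling at which its tension reaches that of two BPS
walls. With three fields, complete families of kinks are known for potentials
whose Hamilton-Jacobi equation separates \cite{three}. The splitting of one
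wall into two is known in statistical physics as wetting, and exact results
for other potentials are given in Refs.~\cite{pr,bti}.

Bazeia, Losano and Wotzasek \cite{blw} added a third field to the model of
Ref.~\cite{bsr}, which brings two new vacua. They found particular BPS walls
ending at these vacua when the parameters lie on the curves $r=1/4$,
$r(1\pm s)=1$ or $rs^2=1$. They also identified two non-BPS sectors, without
solving them. We are not aware of a later solution of either the general BPS
problem or the non-BPS one. The latter is harder, because the Bogomol'nyi
bound gives no information, and comparing a few explicit configurations does
not exclude a lighter wall with all three fields excited.

We write $\Phi=(\phi,\chi,\rho)$ and $V=\frac12|\nabla W|^2$. A static
configuration has energy
\begin{equation}\label{E}
E=\frac12\int\left(|\Phi'|^2+|\nabla W|^2\right)dx
=\int\frac{dW}{dx}\,dx+\frac12\int|\Phi'-\nabla W|^2dx ,
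\end{equation}
and BPS walls solve $\Phi'=\nabla W$, up to $x\to-x$. Let $T_{ij}$ be the
infimum of $E$ between the vacua $v_i$ and $v_j$. It is their distance for the
line element $|\nabla W||d\Phi|$. A configuration that attains it will be
called a ground state. We use the following existence theorem \cite{ms}. If
$V\ge0$ is continuous, has finitely many zeros and is bounded away from zero
at infinity, then a ground state exists whenever
\begin{equation}\label{sti}
T_{ij}<T_{ik}+T_{kj}\qquad\text{for every other vacuum }v_k .
\end{equation}

The model of Ref.~\cite{blw} is
\begin{equation}\label{W}
W=\omega(\phi)-r\phi\chi^2-r(\phi-s)\rho^2,\qquad
\omega(\phi)\equiv\phi-\tfrac13\phi^3 .
\end{equation}
For $r>0$ and $0<|s|<1$ its vacua are
\begin{equation}
v_{1,2}=(\pm1,0,0),\qquad v_{3,4}=(0,\pm1/\sqrt r,0),\qquad
v_{5,6}=\big(s,0,\mp\sqrt{(1-s^2)/r}\,\big).
\end{equation}
The reflection $\phi\to-\phi$ reverses $s$, so we take $0<s<1$. The Hessian
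$H$ of $W$ is nonsingular at the vacua. Static walls therefore approach them
exponentially. They are also analytic in $x$ and obey $|\Phi'|=|\nabla W|$.

Our results are the following.

(i) For all $r$ and $s$, every sector except $v_3v_4$ and $v_5v_6$ contains
BPS walls. Order the vacua in the four levels $v_2$; $v_{3,4}$; $v_{5,6}$;
$v_1$. Up to translation, the BPS walls between two given vacua that are $l$
levels apart correspond one-to-one to the points of $\mathbb R^{l-1}$.

(ii) In the sector $v_3v_4$, for all $r$ and $s$,
\begin{equation}\label{main}
T_{34}=\min\left\{\frac4{3\sqrt r},\;2\omega(s)\right\}.
\end{equation}
A ground state exists if and only if
\begin{equation}\label{rstar}
r\ge r_*\equiv\frac4{s^2(3-s^2)^2},
\end{equation}
and up to translation it is the straight wall
\begin{equation}\label{straight}
\phi=\rho=0,\qquad \chi=-\frac1{\sqrt r}\tanh(\sqrt r\,x).
\end{equation}

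(iii) In the sector $v_5v_6$, let
$T_\infty=2\min\{\omega(s),\frac23-\omega(s)\}$. There is a finite
$r_c(s)\ge1$ such that $T_{56}=T_\infty$ for $r\le r_c$, and $T_{56}$
decreases strictly with $r$ for $r>r_c$. A ground state exists for $r>r_c$,
and none exists for $r<r_c$. For $s\ge1/2$ we have $r_c=1/(1-s)$, and there is
no ground state at $r=r_c$.

We begin with the BPS walls. The argument works for any number of fields, so
we consider
\begin{equation}
W=\omega(\phi)-\sum_{i=1}^n r_i(\phi-s_i)\chi_i^2,\qquad r_i>0,\qquad
-1=s_0<s_1<\dots<s_{n+1}=1 .
\end{equation}
A vacuum of level $j$ has $\phi=s_j$ and $W=\omega(s_j)$. All its $\chi_i$
vanish, except that $r_j\chi_j^2=1-s_j^2$ when $1\le j\le n$. The Hessian is
again nonsingular there. The first-order equations are
\begin{equation}\label{bpseq}
\phi'=1-\phi^2-\sum_i r_i\chi_i^2,\qquad \chi_i'=-2r_i(\phi-s_i)\chi_i .
\end{equation}
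We adapt the master equation method developed for walls in gauge theories
\cite{inos,sy}.

Since $W$ increases along a solution, a wall runs from a level $j$ to a level
$k>j$. There is exactly one translation of the wall, and one primitive
$\Theta$ of $\phi$, for which
\begin{equation}\label{bc}
\Theta-\max(s_jx,s_kx)\to0\qquad(x\to\pm\infty).
\end{equation}
Equations (\ref{bpseq}) then become
\begin{equation}\label{master}
\chi_i=c_i\,e^{-2r_i(\Theta-s_ix)},\qquad
\Theta''+\Theta'^2-1+\sum_i r_ic_i^2\,e^{-4r_i(\Theta-s_ix)}=0 .
\end{equation}
Boundedness forces $c_i=0$ for $i<j$ and for $i>k$. The constants $c_j$ and
$c_k$, when present, are the values of $\chi_j$ and $\chi_k$ in the end vacua.
We show that each real choice of $c_{j+1},\dots,c_{k-1}$ gives exactly one
wall.

The difference $\zeta$ of two solutions of (\ref{bc}) and (\ref{master}) obeys
$\zeta''+(\phi_1+\phi_2)\zeta'-h\zeta=0$ with $h\ge0$. It vanishes at both
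ends, so it is zero by the maximum principle.

For existence we use lower and upper solutions. The left side of the equation
for $\Theta$ is nonnegative on $s_jx$ and on $s_kx$, so their maximum is a
lower solution. Above it lies
$\bar\Theta=\epsilon^{-1}\ln(e^{\epsilon s_jx}+e^{\epsilon s_kx})$, which
satisfies (\ref{bc}). With $\tau=e^{\epsilon(s_kx-\bar\Theta)}\in(0,1)$ we get
\begin{equation}\label{upper}
\bar\Theta''+\bar\Theta'^2-1=-(1-s_j^2)(1-\tau)-(1-s_k^2)\tau
-(1-\epsilon)(s_k-s_j)^2\tau(1-\tau).
\end{equation}
The terms $i=j,k$ of the sum in (\ref{master}) are
$(1-s_j^2)(1-\tau)^{4r_j/\epsilon}$ and $(1-s_k^2)\tau^{4r_k/\epsilon}$. For
small $\epsilon$ they are dominated by the first two terms of (\ref{upper}).
Every other term is at most a constant times
$[\tau(1-\tau)]^{\gamma/\epsilon}\le4^{1-\gamma/\epsilon}\tau(1-\tau)$, with a
fixed $\gamma>0$. Their sum is dominated by the third term. Thus $\bar\Theta$
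is an upper solution for small $\epsilon$.

In the variable $U=e^\Theta$ the equation has the form $U''=F(x,U)$. On each
compact interval such an equation has a solution between any ordered pair of
lower and upper solutions \cite{ch}. A diagonal limit gives a solution on the
whole line, and it obeys (\ref{bc}). A global solution of $\phi'\le1-\phi^2$
has $|\phi|\le1$, so $\Theta''$ is bounded. Then (\ref{bc}) implies
$\phi\to s_j,s_k$ at the two ends. Hence the walls are labeled by
$\mathbb R^{k-j-1}$, which proves (i).

When all $r_i=1/4$ the equation for $U$ is linear,
$U''-U=-\frac14\sum_ic_i^2e^{s_ix}$. Restoring translations, the complete set
of BPS walls is
\begin{equation}
U=\sum_{i=0}^{n+1}\alpha_ie^{s_ix},\qquad \phi=\frac{U'}U,\qquad
\chi_i=\pm2\sqrt{\frac{(1-s_i^2)\,\alpha_ie^{s_ix}}U},
\end{equation}
where the $\alpha_i\ge0$ are arbitrary and at least two are nonzero. For the
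model (\ref{W}), $U=\alpha_0e^{-x}+\alpha_1+\alpha_2e^{sx}+\alpha_3e^x$. The
parabolic orbits of Ref.~\cite{blw} are cases with two terms.

We now turn to the non-BPS sectors, and first derive an inequality for their
static solutions. Put
\begin{equation}
D=W_\phi=1-\phi^2-r(\chi^2+\rho^2),\qquad P=\Phi'-\nabla W,\qquad
M=\Phi'+\nabla W ,
\end{equation}
and write $p=\phi'-D$ and $m=\phi'+D$ for the first components of $P$ and $M$.
The field equations read $P'=-HP$, as in Ref.~\cite{cy}, or equivalently
$M'=HM$. Also $P\cdot M=0$. For $I=\chi P_\chi+\rho P_\rho$ they give
\begin{equation}\label{pI}
p'=2\phi p+2rI,\qquad I'=P_\chi^2+P_\rho^2+2r(\chi^2+\rho^2)p .
\end{equation}
Suppose that $p>0$ on a maximal interval. The first equation, or the decay at
infinity, gives $I\ge0$ at its left end and $I\le0$ at its right end. The
second equation makes $I$ strictly increasing on it, a contradiction. So
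$p\le0$, and the reflection $x\to-x$ gives $m\ge0$. That is,
\begin{equation}\label{taubes}
|\phi'|\le D .
\end{equation}
This is an analogue of Taubes's bound on the magnetic field of a vortex
\cite{taubes}. Neither $p$ nor $m$ vanishes identically, since (\ref{pI}) or
its reflection would then make the solution BPS.

Consider the sector $v_3v_4$. The wall (\ref{straight}) has energy
$4/(3\sqrt r)$, and two BPS walls meeting at $v_5$ cost $2\omega(s)$. Since
$\omega(s)=2/(3\sqrt{r_*})$, we have
\begin{equation}\label{ub}
T_{34}\le2\lambda\,\omega(s),\qquad \lambda=\min\{1,\sqrt{r_*/r}\}.
\end{equation}
For the opposite inequality we apply the Bogomol'nyi argument with $W$ in one
part of field space, and with a second cubic function $G$ in the rest.

Let $a=\sqrt r\chi$ and $b=\sqrt r\rho$. In these variables $W$ does not
depend on $r$, and $|\nabla F|^2=F_\phi^2+r(F_a^2+F_b^2)$ for any function
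$F$. Define
\begin{equation}
\mu=s\sqrt{r_*}=\frac2{3-s^2}\in\Big(\frac23,1\Big),\qquad \delta=1-\mu,\qquad
f=\frac\phi s,\qquad u=\frac{b^2}{1-s^2},
\end{equation}
so that $1-s^2=2\delta/\mu$. The second function is
\begin{equation}\label{G}
G=\frac s\mu\left[\frac23-a\Big(1-\frac{a^2}3-\mu^2f^2-(1-\mu^2)u\Big)\right].
\end{equation}
It vanishes at $v_3$ and equals $\omega(s)$ on the whole plane $a=0$. For
$u=0$ and $s\to1$ it reduces to the second superpotential of the two-field
model at $r=1$ \cite{aggm}. With the abbreviations
\begin{equation}
y=1-f,\qquad\sigma=y-a,\qquad v=u-f^2,\qquad
Y=2y-(1+\mu)a=2\sigma+\delta a,
\end{equation}
expansion gives
\begin{equation}\label{e}
e\equiv\frac\mu s(G-W)=\sigma^2\Big(1-\frac\sigma3-\delta f\Big)
+2\delta\sigma fy-\delta vY .
\end{equation}

We use $G$ only in the region
\begin{equation}
\Omega=\left\{0\le f\le1,\quad 0\le a\le a_*\equiv\frac{1-f^2}{1+\mu f},\quad
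e>0\right\}.
\end{equation}
On the surface $a=a_*$ we have $\sigma=-\delta fa/(1+f)$ and
$Y=\delta ay/(1+f)\ge0$. There $1-\sigma/3-\delta f\le1$, and $v\ge-f^2$
gives
\begin{equation}\label{barrier}
e\le\sigma^2+2\delta\sigma f+\delta^2f^2a
=\frac{\delta^2f^2a}{(1+f)^2}\,(a-1+f^2)\le0 .
\end{equation}
So in $\Omega$ we have $a<a_*$, $f<1$ and $Y>0$. Moreover, a path with
$\phi\ge0$ and $a\ge0$ can leave $\Omega$ only at a point where $G=W$.

Let $\Delta$ be the value of $|\nabla W|^2-|\nabla G|^2$ at $r=r_*$. The
essential property of $G$ is that
\begin{equation}\label{key}
D\ge G_\phi\ge0\quad\text{and}\quad\Delta\ge0\quad\text{in }\Omega,
\qquad\text{with }\Delta=0\text{ only if }\phi=\rho=0 .
\end{equation}
We first deduce (ii) from (\ref{key}), and then verify (\ref{key}).

For $r\le r_*$ we have
$|\nabla W|^2-|\nabla G|^2=(1-r/r_*)(D^2-G_\phi^2)+(r/r_*)\Delta$. For
$r\ge r_*$ we have $|\nabla W|^2-(r_*/r)|\nabla G|^2\ge\Delta$. On the part of
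the axis $\phi=\rho=0$ inside $\Omega$, $D>0=G_\phi$. Therefore
\begin{equation}\label{cal}
\lambda|\nabla G|\le|\nabla W|\quad\text{in }\Omega,
\end{equation}
and equality requires $\phi=\rho=0$ and $r\ge r_*$.

Let $\Phi$ be a ground state from $v_3$ to $v_4$. Replacing $\phi$ by $|\phi|$
does not raise the energy, so we may assume $\phi\ge0$. Let $x_0$ be the first
zero of $\chi$, and let $E_-$ be the energy in $x<x_0$. If
$W(x_0)\ge\omega(s)$, then (\ref{E}) gives $E_->\omega(s)$. The inequality is
strict because $\chi$ cannot reach zero along a solution of (\ref{bpseq}).

Suppose instead that $W(x_0)<\omega(s)$. By (\ref{taubes}), $b^2\le1-\phi^2$.
If $\phi(x_0)\ge s$, concavity of $\omega$ would give
$W(x_0)\ge\omega(\phi)-(\phi-s)(1-\phi^2)\ge\omega(s)$. Hence $\phi(x_0)<s$,
and $\Phi(x_0)\in\Omega$. Let $(x_1,x_0]$ be the maximal interval on which
$\Phi\in\Omega$. Then $G=W$ at $x_1$, also when $x_1=-\infty$. Using $W$
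before $x_1$ and (\ref{cal}) after it, we find
\begin{equation}
E_-\ge|W(x_1)|+\lambda\,[\omega(s)-W(x_1)]\ge\lambda\,\omega(s).
\end{equation}

By symmetry the same bound holds to the right of the last zero of $\chi$.
Comparison with (\ref{ub}) forces equality throughout. So $r\ge r_*$, and
$\phi=\rho=0$ on an interval, hence everywhere. Thus a ground state can exist
only for $r\ge r_*$, and it must be (\ref{straight}). The routes through
$v_{1,2}$ cost $4/3>2\omega(s)$, so by (\ref{sti}) a ground state does exist
whenever $T_{34}<2\omega(s)$. These two facts and (\ref{ub}) give (ii).

Let us now verify (\ref{key}). Differentiation gives $G_\phi=2\mu af$,
$\sqrt{r_*}\,G_a=-N$ and $\sqrt{r_*}\,G_b=\mu(1+\mu)ab$, where
\begin{equation}
N=N_0-\delta(1+\mu)v,\qquad N_0=1-a^2-f^2 .
\end{equation}
Similarly $D=N_0-2\delta v/\mu$, $\sqrt{r_*}\,W_a=-2\mu af$ and
$\sqrt{r_*}\,W_b=2\mu yb$. Hence
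\begin{equation}\label{Delta}
\Delta=D^2-N^2+2\mu\delta\,uY(4y-Y).
\end{equation}

The case $v\le0$ is short. From $a\le a_*\le1-\mu f$ we get
$N_0\ge a(1+\mu f-a)\ge2\mu af$. So $D\ge N\ge G_\phi\ge0$, and $\Delta\ge0$.
Equality needs $v=0$ and $u=0$, that is, $\phi=\rho=0$.

From now on let $v>0$. At fixed $f$ and $u$ the function $e$ is convex in $a$,
because $e_{aa}=2(a+\mu f)$. It is nonpositive at $a=y$ by (\ref{e}), and at
$a=a_*\ge y$ by (\ref{barrier}). So $e>0$ implies $\sigma>0$. The condition
$e>0$ itself reads
\begin{equation}\label{constr}
\delta vY<\sigma^2\Big(1-\frac\sigma3+\delta f\Big)+2\delta\sigma af
=\sigma f(\mu\sigma+2\delta y)+\sigma^2\Big(y-\frac\sigma3\Big).
\end{equation}
Now $D-G_\phi=\sigma(2-\sigma)+2\delta af-2\delta v/\mu$, and $2/\mu<3$. The
first form of (\ref{constr}) gives
\begin{equation}
Y(D-G_\phi)>\sigma^2(1-\sigma-3\delta f)+\delta\sigma a(2-\sigma-2f)
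+2\delta^2a^2f\ge0,
\end{equation}
since $\sigma+f\le1$ and $\delta<1/3$. This is the first inequality in
(\ref{key}).

To prove $\Delta>0$, introduce $t=\sigma/y\in(0,1]$, $g=yf$,
$X=(2+\mu)\delta v$, and
\begin{equation}
\eta=\frac Yy=\delta+(1+\mu)t,\qquad
J=\eta(4-\eta)=4-(1+\mu)^2(1-t)^2,\qquad
\kappa=\frac{2+\mu+\mu^2}{2\mu(2+\mu)} .
\end{equation}
Equation (\ref{Delta}) becomes
$\mu\Delta/(2\delta)=\mu^2(f^2+v)y^2J-XN_0+\kappa X^2$. Using
$N_0=2g+y^2t(2-t)$ and $\mu^2/(2+\mu)\ge1/6$, we obtain
\begin{equation}\label{quad}
\frac\mu{2\delta}\Delta\ge\mu^2Jg^2-2gX+\kappa X^2+Xy^2Z,\qquad
Z=\frac J{6\delta}-t(2-t).
\end{equation}
Here $Z>0$, because $J\ge4t(2-t)$. This settles the case $g=0$. For $g>0$ the
first three terms equal $g^2q(X/g)$, where $q(z)=\mu^2J-2z+\kappa z^2$.

Suppose first that $t\ge1/3$. Then $\mu J\ge\mu[4-\frac49(1+\mu)^2]$. This
concave function takes the values $448/243$ at $\mu=2/3$ and $20/9$ at
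$\mu=1$, so $\mu J>12/7$. Also
$\mu\kappa=\frac12[1+\mu^2/(2+\mu)]\ge7/12$. Thus $\mu^2J\kappa>1$, the
quadratic $q$ is positive everywhere, and $\Delta>0$.

Suppose next that $t<1/3$, so that $\eta<8/9$. The second form of
(\ref{constr}) gives
\begin{equation}\label{X}
X<z_0\Big(g+\frac{y^2t}{\mu t+2\delta}\Big),\qquad
z_0\equiv\frac{(2+\mu)\,t\,(\mu t+2\delta)}\eta
=\eta-\frac{(\delta-t)^2}\eta .
\end{equation}
We claim that $q(z_0)>0$. Write $\beta=\mu-\frac23=\frac13-\delta$. From
$\kappa=\frac12+\frac1{2\mu}-\frac1{2+\mu}$ we get
$\frac78-\frac98\beta\le\kappa\le\frac78$. In particular, $q$ decreases for
$z\le1$. We also have $\mu^2\ge\frac49+\frac43\beta$ and
$\frac13-\beta+\frac53t\le\eta<\frac89$. Therefore
\begin{equation}
\frac{q(\eta)}\eta=\mu^2(4-\eta)-2+\kappa\eta
\ge-\frac29+\frac{31}{72}\eta+3\beta\ge\frac{155(t+\beta)-17}{216}.
\end{equation}
If $t+\beta\ge1/9$, then $q(z_0)\ge q(\eta)>0$. Otherwise $\delta-t>2/9$ and
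$\eta<5/9$. Then $\eta-z_0>4/45$, and $q'(z)<-1$ for $z\le\eta$. It follows
that $q(z_0)>4/45-17/216>0$, as claimed.

This proves $\Delta>0$ when $X\le gz_0$. When $X>gz_0$, the bounds $q'\ge-2$
and (\ref{X}) give
\begin{equation}\label{last}
g^2q(X/g)>-2g(X-gz_0)>-\frac{2t}{\mu t+2\delta}\,Xy^2 .
\end{equation}
On the other hand, $J\ge3\eta\ge3\delta+5t$. This implies
$2\delta Z\ge\delta+\frac53t-4\delta t+2\delta t^2$. It also implies
$Z\ge(1+t)/2$, and so $\mu tZ\ge\frac13t+\delta t^2$. Adding the two bounds,
\begin{equation}
(\mu t+2\delta)Z\ge2t+\delta(1-t)(1-3t)>2t .
\end{equation}
The last term of (\ref{quad}) therefore outweighs (\ref{last}), and
$\Delta>0$. This completes the proof of (\ref{key}), and of (ii).

The slope of $T_{34}$ jumps at $r_*$, so the transition is of first order. It
cannot be located by small fluctuations. With $S={\rm sech}^2(\sqrt r\,x)$,
the fluctuation operators for $\phi$, $\chi$ and $\rho$ about
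(\ref{straight}) decouple, and they are
\begin{equation}
-\partial_x^2+4r-(4r+2)S,\qquad-\partial_x^2+4r-6rS,\qquad
-\partial_x^2+4r^2s^2-2rS .
\end{equation}
The second is nonnegative, with the translation mode as its only zero mode.
The first is therefore positive for $r>1$. The third has lowest eigenvalue
$4r^2s^2-r$. So in the window $\max\{1,1/(4s^2)\}<r<r_*$, which is never
empty, the straight wall is linearly stable but is not a ground state. In the
two-field model the stability threshold and the crossing of tensions coincide,
at $r=1$ \cite{shif}. That value is the limit of $r_*$ as $s\to1$. As $s\to0$,
$r_*$ diverges like $4/(9s^2)$.

We finally consider the sector $v_5v_6$. The cheapest route through a third
vacuum costs $T_\infty$. So $T_{56}\le T_\infty$, and by (\ref{sti}) a ground
state exists if the inequality is strict. In the variables $(\phi,a,b)$ each
term of $E$ is nonnegative and proportional to $1$, $r$ or $1/r$, so $T_{56}$
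is continuous in $r$. If we hold a ground state fixed in these variables and
vary $r$, the relation $|\Phi'|=|\nabla W|$ and (\ref{taubes}) give
\begin{equation}
r\frac{\partial E}{\partial r}
=\frac12\int(W_\chi^2+W_\rho^2-\chi'^2-\rho'^2)\,dx=\frac12\int pm\,dx<0 .
\end{equation}
Hence $T_{56}$ has negative upper right derivative wherever a ground state
exists. It therefore decreases strictly on each component of the open set
where $T_{56}<T_\infty$, and no component can have a finite right end. The set
is not empty, since the segment $v_5v_6$ has length
$4(1-s^2)^{3/2}/(3\sqrt r)$, which tends to zero at large $r$. So the set is a
half-line $r>r_c$, and there is no ground state for $r<r_c$.

To locate $r_c$ we use $C=M_\chi^2+M_\rho^2-m^2$. The off-diagonal entries of
$H$ cancel in its derivative, leaving
\begin{equation}\label{C}
C'=4\phi m^2-4r\phi M_\chi^2-4r(\phi-s)M_\rho^2 .
\end{equation}
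The second variation of $E$ in a direction $\xi$ is
$\int[\,|\xi'-H\xi|^2-W_{ijk}P_i\xi_j\xi_k]\,dx$. In the spirit of
Ref.~\cite{bl} we take $\xi=M$. With $P\cdot M=0$, the second variation
becomes
\begin{equation}\label{second}
2\int p\,[(1-r)m^2+rC]\,dx .
\end{equation}
At $r=1$, Eq.~(\ref{C}) reads $C'+4\phi C=4sM_\rho^2$. The right side is not
identically zero, because $M_\rho=\rho'\ne0$ at a zero of $\rho$. Integrating
from $-\infty$, where $\phi\to s>0$, gives $C>0$. Then (\ref{second}) is
negative, so there is no ground state at $r=1$. Thus $r_c\ge1$.

Now take $s\ge1/2$ and $r=1/(1-s)$, and suppose that a ground state exists. If
$\chi\equiv0$, Eq.~(\ref{C}) becomes
\begin{equation}
C'+4r(\phi-s)C=4rs(1-\phi)m^2 .
\end{equation}
By (\ref{taubes}) the right side is nonnegative, and it is not identically
zero. But the integrating factor is bounded and $C$ vanishes at both ends.
This is a contradiction.

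If $\chi\not\equiv0$, then replacing $\chi$ by $|\chi|$ gives another ground
state, which must be smooth. Since $\chi''=(4r^2\phi^2-2rD)\chi$, any zero of
$\chi$ would be simple, so there is none and we may take $\chi>0$. The
function $w=\chi'/(2r\chi)$ then runs from $s$ to $-s$, and it obeys
$w'=2r(\phi^2-w^2)-D$. From $P_\chi'-2r\phi P_\chi=2r\chi p\le0$, integrated
from $+\infty$, we get $P_\chi=2r\chi(w+\phi)\ge0$. Together with its
reflection this gives $|w|\le\phi$. Since $D\le1-\phi^2\le1-w^2$ and
$r\ge2$,
\begin{equation}\label{ric}
-(1-w^2)w'=(1-\phi^2)D-(\phi^2-w^2)\,[2r(1-w^2)-D]\le(1-\phi^2)D .
\end{equation}
In this sector $E=\frac12\int|P|^2dx$. We eliminate $P_\chi^2+P_\rho^2$ by
integrating the second equation in (\ref{pI}), and then use (\ref{ric}):
\begin{equation}
E=\int\Big[(1-\phi^2)D+\tfrac12(\phi'^2-D^2)\Big]dx
\ge\frac12\int(1-\phi^2)D\,dx\ge\omega(s).
\end{equation}
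For $s\ge1/2$ we have $\omega(s)\ge11/24$, whereas
$T_\infty=\frac43-2\omega(s)\le10/24$. This is again a contradiction. So there
is no ground state at $r=1/(1-s)$, and $r_c\ge1/(1-s)$.

For $r>1/(1-s)$, follow the BPS wall from $v_6$ to $v_1$. By (\ref{master}),
$\rho=O(e^{-2r(1-s)x})$. By (\ref{bpseq}), $(1-\phi)'\ge-2(1-\phi)$. Hence
$\rho=o(1-\phi)$. Stop at a point $(\phi,0,\rho)$ near $v_1$, cross to
$(\phi,0,-\rho)$ along a segment, and return to $v_5$ along the mirror image
of the wall. The segment has length $O(\rho(1-\phi))=o((1-\phi)^2)$. The two
omitted tails have total length $2(\frac23-W)\ge\frac43(1-\phi)^2$. Therefore
$T_{56}<\frac43-2\omega(s)=T_\infty$, which completes the proof of (iii). The
threshold $r(1-s)=1$ is where the $\phi$ and $\rho$ mesons have equal masses
at $v_1$. It is also one of the curves on which Ref.~\cite{blw} found straight
BPS orbits.

Two questions remain open in this last sector. We have not found the value of
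$r_c$ for $|s|<1/2$, nor a closed form for $T_{56}$ above the threshold.
Another direction is the study of wall junctions, whose angles are fixed by
the tensions. By (\ref{main}), the tensions among $v_3$, $v_4$ and $v_5$ obey
the strict triangle inequalities exactly when $r>r_*$. This is therefore the
range in which three such walls can balance at nondegenerate angles, and in
which one should look for networks built from them.

\end{document}
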